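\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{eucal}
\usepackage{hyperref}

\def\bref#1{\textbf{\ref{#1}}}
\def\manN{\mathcal{N}}
\def\manZ{\mathcal{Z}}
\def\Q{\boldsymbol{Q}}
\def\ZQ{\mathcal{Z}_{\Q}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cW{\mathcal{W}}
\def\cP{\mathcal{P}}
\def\sI{\mathscr{I}}
\def\sC{\mathscr{C}}
\def\fm{\mathfrak{m}}
\def\RR{\mathbb{R}}
\def\pr{\mathrm{pr}}
\newcommand{\func}[1]{\mathscr{F}_{#1}}
\newcommand{\pb}[2]{\{#1,#2\}}
\newcommand{\pd}[2]{\frac{\partial #1}{\partial #2}}

\swapnumbers
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{Cor}[subsubsection]{Corollary}
\newtheorem{dfn}[subsubsection]{Definition}
\newtheorem{Dfn}[subsection]{Definition}
\newtheorem{Lemma}[subsection]{Lemma}
\numberwithin{equation}{section}

\begin{document}

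\title[Zero Locus Reduction in All Ghost Numbers]{BRST Cohomology and
  Zero Locus Reduction in All Ghost Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Grigoriev, Semikhatov, and Tipunin identified the BRST observables of
  a regular constrained system with the Casimir functions on the zero
  locus~$\ZQ$ of the BRST differential.  We extend this result to all
  ghost numbers and determine its range of validity.  On any even or odd
  QP~manifold~$\manN$ with a regular~$\Q$, the BRST complex completed
  along~$\ZQ$ is isomorphic to the complex of forms along the symplectic
  leaves of~$\ZQ$, twisted by a Maurer--Cartan element of the
  constrained system $(\manN,\ZQ)$.  This element is the Legendre
  transform of the BRST charge and classifies the charge near~$\ZQ$.
  For the BFV theory of regular, possibly reducible, constraints, the
  twist can be removed, and the BRST cohomology in ghost number~$k$ is
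  the Poisson cohomology of~$\ZQ$ in tensor degree and ghost number~$k$.
  In general, the twist cannot be removed, and no neighbourhood of~$\ZQ$
  of a fixed finite order determines the observables.  Regularity is
  necessary: the ghost charge is always a Casimir function, and it
  extends to an observable near a point exactly when $\Q$ is regular
  there.
\end{abstract}

\maketitle

\section{Introduction}
The Hamiltonian (BFV) and Lagrangian (BV) descriptions of a gauge theory
both start from a QP~manifold~\cite{AKSZ}, i.e., a graded symplectic
manifold~$\manN$ with a solution of the master equation
\begin{equation}\label{master}
  \pb{\Omega}{\Omega}=0.
\end{equation}
The physical content of the theory is the cohomology $H(\Q)$ of
$\Q=\pb{\Omega}{\cdot\,}$.

Grigoriev, Semikhatov, and Tipunin~\cite{GST1,GST2} proposed to read this
information off the zero locus~$\ZQ$, which inherits a bracket of the
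opposite parity.  For an even QP~manifold with a regular~$\Q$, they
showed that $H^0(\Q)$ is \emph{locally} the algebra of Casimir functions
on~$\ZQ$, and that the theory is locally equivalent to the constrained
system $(\manN,\ZQ)$.  They proved both statements globally when $\manN$
is the BFV phase space of a regular constrained system, with the details
given for irreducible constraints, and they asked for an extension to the
other ghost numbers.

We answer this question for every finite-dimensional QP~manifold with a
regular~$\Q$, of either parity.  Globally, the BRST theory is the
constrained system $(\manN,\ZQ)$ \emph{with a twist}.  Like any
first-class system, $(\manN,\ZQ)$ has a complex $(\cB,d)$ of forms along
the gauge orbits, with higher brackets $\ell_2,\ell_3,\dots$.  We show
that the Legendre transform of~$\Omega$ in the directions normal to~$\ZQ$
is a form $\Theta=\Theta_2+\Theta_3+\dots$ for which \eqref{master}
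becomes the Maurer--Cartan equation and $\Q$ becomes
\begin{equation}\label{D-intro}
  D_\Theta=d+\ell_2(\,\cdot\,,\Theta)
  +\tfrac12\ell_3(\,\cdot\,,\Theta,\Theta)+\dots.
\end{equation}
The gauge orbits are the symplectic leaves of~$\ZQ$, and $\Theta_2$ is
their symplectic form.  This gives the BRST cohomology in all ghost
numbers together with its Poisson bracket, the obstructions to extending
a Casimir function to an observable, and a classification of BRST charges
in the formal neighbourhood of~$\ZQ$.

For the BFV theory of regular constraints with any finite number of
reducibility stages, the twist can be removed.  The completed BRST
complex is then isomorphic to the complex of multivector fields tangent
to the leaves of~$\ZQ$, and
\begin{equation}\label{H-intro}
  H^k(\Q)\cong H^{k,k}_\pi(\ZQ)\qquad\text{for all }k.
\end{equation}
The right-hand side is the Poisson cohomology of the zero locus
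antibracket in tensor degree~$k$ and ghost number~$k$.  The theorem
of~\cite{GST2} is the case $k=0$.

Neither the twist nor regularity can be dispensed with.  We construct
regular charges that agree to an arbitrarily high order along~$\ZQ$ and
have different algebras of observables.  We also prove the converse of
the local theorem of~\cite{GST2}: if every Casimir function extends to an
observable near a point, then $\Q$ is regular at that point.

Several ingredients are known.  The brackets~$\ell_k$ are those of Oh and
Park~\cite{OP} and Cattaneo and Felder~\cite{CF}, and Sch\"atz~\cite{Sch}
related them to the BFV complex.  The description of the BFV cohomology
by forms along the gauge orbits of the \emph{initial} constraint surface
is classical~\cite{HT}; for irreducible constraints, \eqref{H-intro}
could also be deduced from it.  The closest precedents of our general
theorem concern \emph{proper} QP~manifolds, for which $\ZQ$ is
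Lagrangian.  In the odd case, these were classified by closed forms
in~\cite{AKSZ}, and Khudaverdian and Voronov~\cite{KV} obtained such
forms as Legendre transforms (see~\cite{Pr} for a homotopical version).
We take the idea of the Legendre transform from~\cite{KV}.  In that
setting, however, the Casimir functions are locally constant, the
equation for~$\Theta$ is linear, and $D_\Theta=d$.  The new case is that
of a coisotropic~$\ZQ$, which includes every BFV theory with physical
degrees of freedom.  The foliation of the zero locus is also discussed
in~\cite[Sec.~3.1.3]{V3}, and normal forms near a different locus, the
zero set of the curvature of~$\Q$, are studied in~\cite{KLS}.

\bigskip

Section~\bref{sec:geometry} contains the definitions and the local
theory.  In Sec.~\bref{sec:reminder}, we recall the brackets of a
constrained system.  The general theorem is proved in
Sec.~\bref{sec:general}, and a criterion for removing the twist in
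Sec.~\bref{sec:untwist}.  These results are specialized to the BFV and BV
formalisms in Secs.~\bref{sec:BFV} and~\bref{sec:BV}.  In
Sec.~\bref{sec:limits}, we give the examples with a nonremovable twist
and treat irregular constraints.  A lemma on sheaves is proved in the
Appendix.

\section{Geometry of QP~manifolds near the zero locus}
\label{sec:geometry}
Our manifolds are graded and finite-dimensional.  Each coordinate has a
ghost number and a parity $\mathsf p$, which need not agree modulo~2.
An object has \emph{degree}~$k$ if its ghost number is~$k$ and its parity
is $k\bmod2$.  Functions are smooth in the coordinates of degree zero
and are formal power series in the others.  Finite sums of homogeneous
functions form a fine sheaf $\func\manN$ on an ordinary
manifold~$|\manN|$.  Derivatives act from the left unless stated
otherwise.

\begin{Dfn}
  A QP~manifold of degree~$n$ is a graded manifold~$\manN$ with a
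  nondegenerate Poisson bracket of degree~$-n$ and a function~$\Omega$ of
  degree $n+1$, the \emph{charge}, that satisfies~\eqref{master}.
\end{Dfn}
\noindent
The BFV formalism has $n=0$ and the BV formalism has $n=-1$.

\subsection{The zero locus and its Casimir functions}
Let $\sI\subset\func\manN$ be the sheaf of ideals generated by the
$\Q$-exact functions.  In coordinates~$\Gamma^A$, it is generated by the
$\partial\Omega/\partial\Gamma^A$.  We define $\ZQ$ by
$\func\ZQ=\func\manN/\sI$, without assuming it to be smooth.  The Leibniz
rule and the identity $\pb{\Q F}{\Q F'}=\Q\pb{F}{\Q F'}$ give
\begin{equation}\label{ideal}
  \Q\sI\subset\sI^2,\qquad \pb{\sI}{\sI}\subset\sI.
\end{equation}
Therefore the zero locus bracket of~\cite{GST2},
\begin{equation}
  \pb{f}{f'}_{\Q}=\pb{F}{\Q F'}|_{\ZQ},\qquad
  f=F|_{\ZQ},\quad f'=F'|_{\ZQ},
\end{equation}
is always well defined.  We write $\sC$ for the sheaf of its Casimir
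functions and $\sC^k$ for the part of ghost number~$k$.  A function
$F|_{\ZQ}$ is a Casimir function if and only if $\pb{F}{\sI}\subset\sI$,
i.e., if it is a Dirac observable of the system $(\manN,\ZQ)$.
Restriction to~$\ZQ$ gives a mapping
\begin{equation}\label{rho}
  \rho:H^k(\Q)\to\sC^k(|\ZQ|).
\end{equation}

We say that $\Q$ is \emph{regular at} $p\in|\ZQ|$ if the stalk $\sI_p$ is
generated by part of a coordinate system.  It is \emph{regular} if this
holds at all~$p\in|\ZQ|$; this is the regularity assumed in~\cite{GST2}.
We let $\fm$ be the ideal of germs vanishing at~$p$, and $\Q_p$ the
differential induced by~$\Q$ on $\fm/\fm^2$.

\subsection{The local structure of $\Q$}
The following splitting is known (cf.~\cite{AKSZ,KLS}).  We prove it by
the method of Euler-like vector fields~\cite{BLM}.

\begin{lemma}\label{lem:split}
  Every $p\in|\ZQ|$ is the origin of coordinates $(x^a,u^a,y^i)$ in which
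  \begin{equation}\label{split}
    \Q=u^a\pd{}{x^a}+q^i(y)\pd{}{y^i},\qquad q^i\in\fm^2.
  \end{equation}
  The $y^i$ represent a basis of the homology of~$\Q_p$.  The field $\Q$
  is regular at~$p$ if and only if the germs~$q^i$ vanish.
\end{lemma}
\begin{proof}
  Choose homogeneous $x^a,y^i\in\fm$ such that $x^a$, $u^a=\Q x^a$, and
  $y^i$ form a basis of $\fm/\fm^2$ and $\Q y^i\in\fm^2$.  Let
  $h=x^a\partial/\partial u^a$ and $V=\Q h+h\Q$.  Then $Vx^a=x^a$,
  $Vu^a=u^a$, and $Vy^i$ vanishes at $x=0$.  The flow of~$V$ at time
  $\log t$ is $\varphi_t(x,u,y)=(tx,tu,Y(t))$, where
  \[
    \dot Y=t^{-1}(Vy)(tx,tu,Y),\qquad Y(1)=y.
  \]
  The right-hand side is smooth at $t=0$, so $\varphi_0$ exists near~$p$.
  The functions $\varphi_0^*y^i$ are $V$-invariant and agree with $y^i$
  at $x=u=0$.  Taking them as the new~$y^i$, we have
  $V=x^a\partial/\partial x^a+u^a\partial/\partial u^a$.  Since $V$
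  commutes with~$\Q$, the functions $q^i=\Q y^i$ are $V$-invariant and
  hence depend only on~$y$.  Their linear parts lie in the image
  of~$\Q_p$, which is spanned by the~$u^a$, and therefore vanish.

  We have $\sI_p=(u,q)$, so $q=0$ implies regularity.  If $\Q$ is
  regular at~$p$, then $q^i\in\sI_p\cap\fm^2=\fm\sI_p$.  Nakayama's lemma
  gives $\sI_p=(u)$, whence $q=q|_{u=0}=0$.
\end{proof}

We write $\cA$ for the algebra of functions on the formal neighbourhood
of~$\ZQ$, i.e., the global sections of $\varprojlim\func\manN/\sI^r$.
All completions are taken separately in each ghost number.

\begin{lemma}\label{lem:local}
  Let $\Q$ be regular.
  \begin{enumerate}
  \item The gauge orbits of $(\manN,\ZQ)$ coincide with the symplectic
    leaves of~$\ZQ$.  In the coordinates of~\bref{lem:split}, they are
    given by $y=\mathrm{const}$, and $\sC$ consists of the functions
    of~$y$.
  \item Restriction to~$\ZQ$ identifies the cohomology sheaves of
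    $(\func\manN,\Q)$ and of its completion with~$\sC$.
  \item The mapping $H(\Q)\to H(\cA,\Q)$ is an isomorphism of graded
    Poisson algebras.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Both distributions in~(1) are spanned by the vector fields
  $\pb{u^a}{\cdot\,}|_{\ZQ}$.  These are independent because the bracket
  on~$\manN$ is nondegenerate.  They annihilate the~$y^i$ because
  $\pb{u^a}{y^i}=\Q\pb{x^a}{y^i}\in\sI$.  By counting dimensions, they
  have the same span as the $\partial/\partial x^a$.

  Near~$p$, we have $\Q=u^a\partial/\partial x^a$.  The operator
  $\int_0^1t^{-1}\varphi_t^*h\,dt$, written in the new coordinates, is a
  homotopy between the identity and the substitution $x=u=0$.  It also
  acts on formal series in~$u$.  Near a point outside~$|\ZQ|$, some
  $\Q F$ is invertible, and multiplication by $F/\Q F$ is a contracting
  homotopy.  This proves~(2), and (3) follows by~\bref{lem:sheaf}.
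\end{proof}

\section{The BRST theory as a twisted constrained system}
\label{sec:main}
We now compare the BRST complex with the complex of the constrained
system $(\manN,\ZQ)$.  Both turn out to be the algebra of functions on
one Lagrangian submanifold of a cotangent bundle, described in two
different polarizations.

\subsection{A reminder on the brackets of a constrained system}
\label{sec:reminder}
Let $\manZ\subset\manN$ be a closed coisotropic submanifold, with the
ideal~$\sI$ and the completed algebra~$\cA$.  No charge is needed in this
subsection.  We fix a formal tubular neighbourhood of~$\manZ$ and use
coordinates $(z^\mu,u^a)$, where the $z^\mu$ are coordinates on~$\manZ$
and the $u^a$ are linear on the fibres.

\subsubsection{Multivector fields}
We introduce the momenta $\zeta_\mu$ and $C_a$ with the canonical bracket
of degree $-(n+1)$,
\begin{equation}
  [\zeta_\mu,z^\nu]=\delta_\mu^\nu,\qquad [C_a,u^b]=\delta_a^b.
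\end{equation}
Let $\cW$ be the resulting algebra of multivector fields, completed in
$u$, $C$, and~$\zeta$.  We assign the \emph{weights} $0,1,1,2$ to
$z,u,C,\zeta$.  They are preserved by changes of adapted coordinates, and
the bracket has weight~$-2$.

The algebra $\cW$ has two subalgebras on which the bracket vanishes: the
algebra $\cA$ of functions of $(z,u)$, and the algebra
$\cB=\prod_{r\ge0}\cB^r$ of functions of $(z,C)$.  Here $r$ is the degree
in~$C$, called the \emph{form degree}.  The projections $\pr_\cA$ and
$\pr_\cB$ set $\zeta=C=0$ and $\zeta=u=0$, respectively.  All these
objects are globally defined, as is the Euler field $u^aC_a$.

The Poisson bracket of~$\manN$ is encoded in an element $P\in\cW$ that is
quadratic in the momenta:
\begin{equation}\label{P}
  \pb{F}{F'}=(-1)^{\mathsf p(F)+n+1}[[P,F],F'],\qquad [P,P]=0.
\end{equation}
Because $\manZ$ is coisotropic, $\pr_\cB P=0$, and all terms of~$P$ have
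weight at least~3.  We set $\delta=[P,\cdot\,]$.  The higher derived
brackets~\cite{V1,CF}
\begin{equation}
  \ell_k(b_1,\dots,b_k)=\pr_\cB[\dots[\delta b_1,b_2],\dots,b_k],
  \qquad b_j\in\cB,
\end{equation}
make $\cB$ into an $L_\infty$ algebra.  Counting the momenta shows that
\begin{equation}\label{degrees}
  \ell_k(\cB^{r_1},\dots,\cB^{r_k})\subset
  \cB^{\,2+\sum_j(r_j-1)}.
\end{equation}

For $f\in\func\manZ$, the coefficients of $\ell_1f$ are, up to signs, the
derivatives $\pb{u^a}{f}|_\manZ$ of~$f$ along the gauge orbits.  Thus
$(\cB,\ell_1)$ is the de~Rham complex along the orbits, and we write
$d=\ell_1$.  Its cohomology, with the bracket induced by~$\ell_2$, is
the cohomology of the constrained system $(\manN,\manZ)$.  In form degree
zero, it is the Poisson algebra of Dirac observables.

\subsubsection{Twists}
For $X\in\cW$ of degree $n+1$, the operator $R_X=[\,\cdot\,,X]$ is an
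even derivation of the product and of the bracket.  Let
$\Theta\in\cB^{\ge2}$ have degree $n+1$.  Then $R_\Theta$ does not lower
the weight and lowers the degree in $(u,\zeta)$, so its exponential
converges.  We set
\begin{equation}
  \phi_\Theta=\pr_\cB\,e^{R_\Theta},\qquad
  K_\Theta=\ker\phi_\Theta=e^{-R_\Theta}K_0.
\end{equation}
The homomorphism $\phi_\Theta$ is the identity on~$\cB$ and substitutes
$[u^a,\Theta]$ for~$u^a$ and $[\zeta_\mu,\Theta]$ for~$\zeta_\mu$.  The
ideal $K_0=(u,\zeta)$ is closed under the bracket, and hence so
is~$K_\Theta$.

\begin{dfn}
  The form $\Theta$ is a \emph{twist} if it satisfies the Maurer--Cartan
  equation
  \begin{equation}\label{MC}
    \phi_\Theta P=\sum_{k\ge1}\frac1{k!}\,\ell_k(\Theta,\dots,\Theta)=0.
  \end{equation}
  It is \emph{nondegenerate} if its component $\Theta_2\in\cB^2$ is a
  nondegenerate quadratic form in~$C$.
\end{dfn}

For a twist, $P\in K_\Theta$, and therefore $\delta$ preserves~$K_\Theta$.
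The homomorphism $\phi_\Theta$ identifies $(\cW/K_\Theta,\delta)$ with
$(\cB,D_\Theta)$, where $D_\Theta b=\phi_\Theta\delta b$ is the
operator~\eqref{D-intro}.

\begin{lemma}\label{lem:bracket}
  Let $K\subset\cW$ be an ideal that is closed under the bracket and
  contains~$P$.  Then $(-1)^{\mathsf p(a)+n+1}[\delta a,b]\bmod K$ defines
  a bracket on $H(\cW/K,\delta)$ that is independent of the
  representatives $a,b\in\cW$.
\end{lemma}
\begin{proof}
  We have $\delta a,\delta b\in K$, so
  $\delta[\delta a,b]=\pm[\delta a,\delta b]\in K$.  Let $\kappa\in K$.
  Adding $\kappa$ to~$b$ changes the result by $[\delta a,\kappa]\in K$.
  Adding it to~$a$ changes the result by
  $[\delta\kappa,b]=\delta[\kappa,b]\pm[\kappa,\delta b]$, which is exact
  modulo~$K$.  Adding $\delta c$ to~$a$ changes nothing, and adding it
  to~$b$ gives the exact term $\pm\delta[\delta a,c]$.
\end{proof}
\noindent
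We equip $H(\cB,D_\Theta)$ with this bracket.  Up to the sign
in~\bref{lem:bracket}, it is induced by
$\sum_k\frac1{k!}\ell_{k+2}(\cdot,\cdot,\Theta,\dots,\Theta)$.

\subsection{From the charge to the twist, the general case}
\label{sec:general}
Let $\Q$ be regular, with the zero locus~$\manZ$.  The derivatives
of~$\Omega$ vanish on~$\manZ$, so $\Omega|_\manZ$ is locally constant.
This constant is zero for $n\ne-1$, and we subtract it for $n=-1$.  Then
$\Omega\in\sI^2$ and $\partial\Omega/\partial z^\mu\in\sI^2$.  For such
an~$\Omega$, the derivatives generate~$\sI$ exactly when
\begin{equation}\label{hess}
  \frac{\partial^2\Omega}{\partial u^a\partial u^b}\Big|_{u=0}
  \quad\text{is invertible.}
\end{equation}
By a \emph{regular charge along~$\manZ$}, we mean an element
$\Omega\in\sI^2\cA$ of degree $n+1$ that satisfies \eqref{master}
and~\eqref{hess}.  In view of~\eqref{hess}, the substitution
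\begin{equation}\label{lambda}
  \lambda:\cB\to\cA,\qquad z^\mu\mapsto z^\mu,\quad
  C_a\mapsto\pd{\Omega}{u^a},
\end{equation}
is an algebra isomorphism taking $\cB^{\ge r}$ onto $\sI^r\cA$.  The
\emph{Legendre transform} of~$\Omega$ is
\begin{equation}\label{Legendre}
  \Theta=\lambda^{-1}\Bigl(\Omega-u^a\pd{\Omega}{u^a}\Bigr)\in\cB^{\ge2}.
\end{equation}

Two regular charges are called \emph{equivalent} if they are joined by a
family of charges with $\dot\Omega(t)=\pb{\Omega(t)}{F(t)}$ and
$F(t)\in\sI^2\cA$, i.e., by a Hamiltonian flow that fixes~$\manZ$
pointwise.  Two twists are called equivalent if they are joined by a
family of twists with $\dot\Theta(t)=D_{\Theta(t)}\alpha(t)$ and
$\alpha(t)\in\cB^{\ge2}$.

\begin{thm}\label{thm:main}
  Let $\manZ\subset\manN$ be a closed coisotropic submanifold, and let
  $n$ be arbitrary.
  \begin{enumerate}
  \item The Legendre transform is a bijection between the regular
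    charges along~$\manZ$ and the nondegenerate twists of the constrained
    system $(\manN,\manZ)$.  It induces a bijection of the equivalence
    classes.
  \item The mapping $\lambda$ is an isomorphism of differential algebras
    $(\cB,D_\Theta)\to(\cA,\Q)$, and it induces an isomorphism of graded
    Poisson algebras in cohomology.  In particular, on every QP~manifold
    with a regular~$\Q$,
    \[
      H^k(\Q)\cong H^k(\cB,D_\Theta)\qquad\text{for all }k.
    \]
  \item Up to the sign convention, $\Theta_2$ is the symplectic form on
    the leaves of the zero locus bracket.
  \end{enumerate}
\end{thm}
\begin{proof}
  We first assume only that $\Omega\in\sI^2\cA$ has degree $n+1$ and
  satisfies~\eqref{hess}.  Let $\phi_\Omega=\pr_\cA e^{R_\Omega}$.  This
  homomorphism is the identity on~$\cA$ and substitutes
  $\partial\Omega/\partial z^\mu$ for~$\zeta_\mu$ and
  $\partial\Omega/\partial u^a$ for~$C_a$.  Its restriction to~$\cB$
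  is~$\lambda$, which shows that $\lambda$ and $\Theta$ are globally
  defined.

  Identify $\cB$ with~$\cA$ by~$\lambda$, so that $\Theta=\Omega-u^aC_a$.
  Under an even variation~$\Delta$ of the variables, the terms with
  $\Delta u^a$ cancel:
  \begin{equation}\label{variation}
    \Delta\Theta=\Delta z^\mu\,\pd{\Omega}{z^\mu}-u^a\,\Delta C_a.
  \end{equation}
  The right derivative of~$\Theta$ with respect to~$C_a$ is
  $[\Theta,u^a]=-[u^a,\Theta]$.  Hence \eqref{variation} states that
  \begin{equation}\label{graph}
    \lambda[\zeta_\mu,\Theta]=\pd{\Omega}{z^\mu},\qquad
    \lambda[u^a,\Theta]=u^a.
  \end{equation}
  The second equation shows that $\Theta_2$ is nondegenerate.
  Conversely, if $\Theta_2$ is nondegenerate, we can solve
  $u^a=[u^a,\Theta]$ for~$C$ and set $\Omega=\Theta+u^aC_a$.  The same
  calculation gives $C_a=\partial\Omega/\partial u^a$, so the two
  constructions are mutually inverse.

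  By~\eqref{graph}, the homomorphisms $\lambda\phi_\Theta$ and
  $\phi_\Omega$ agree on all the coordinates $z,u,C,\zeta$.  Thus
  \begin{equation}\label{key}
    \phi_\Omega=\lambda\,\phi_\Theta,\qquad\ker\phi_\Omega=K_\Theta.
  \end{equation}
  Since $P$ is quadratic in the momenta, \eqref{P} and \eqref{key} give
  \[
    \lambda(\phi_\Theta P)=\phi_\Omega P=\tfrac12[[P,\Omega],\Omega]
    =\tfrac12\pb{\Omega}{\Omega}.
  \]
  The master equation is therefore equivalent to~\eqref{MC}, which proves
  the first assertion of~(1).

  Suppose that these equations hold.  For $F\in\cA$, we have
  \[
    \phi_\Omega\delta F=[[P,F],\Omega]=[[P,\Omega],F]=\Q F.
  \]
  Hence $\phi_\Omega$ identifies $(\cW/K_\Theta,\delta)$ with $(\cA,\Q)$,
  while $\phi_\Theta$ identifies it with $(\cB,D_\Theta)$.
  By~\eqref{key}, $\Q\lambda=\lambda D_\Theta$.  If the representatives
  in~\bref{lem:bracket} are chosen in~$\cA$, that bracket is the Poisson
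  bracket~\eqref{P}.  If they are chosen in~$\cB$, it is the bracket of
  $H(\cB,D_\Theta)$.  Together with~\bref{lem:local}(3), this proves~(2).

  For a family of charges, treating $t$ as one more coordinate~$z$
  in~\eqref{variation} gives $\dot\Omega=\lambda\dot\Theta$.  By~(2), the
  equation $\dot\Theta=D_\Theta\alpha$ is then equivalent to
  $\dot\Omega=\pb{\Omega}{\lambda\alpha}$.  Neither flow changes the
  quadratic terms, so nondegeneracy is preserved.  This completes~(1).

  For~(3), identify $\sI/\sI^2$ with the vector fields along the leaves
  by $F\mapsto\pb{F}{\cdot\,}|_\manZ$.  By~(2),
  $\lambda(df)\equiv\Q f\bmod\sI^2$ for $f\in\func\manZ$, and $\Q f$
  corresponds to the Hamiltonian vector field of~$f$ for the zero locus
  bracket.  To the leading order, $\lambda$ thus raises indices with the
  bivector~$\pi$ of that bracket.  The formula
  $\pb{f}{f'}_{\Q}=\pb{f}{\pb{\Omega}{f'}}|_\manZ$ shows that
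  $\Omega\bmod\sI^3$ is $\pi$ itself.  Finally,
  $\lambda\Theta_2\equiv-\Omega\bmod\sI^3$ by~\eqref{Legendre}.  Hence
  $\Theta_2$ is obtained, up to sign, by lowering both indices of~$\pi$.
\end{proof}

Geometrically, \eqref{key} says that the graphs of the differentials of
$\Omega$ and~$\Theta$ coincide under the Mackenzie--Xu identification of
the cotangent bundles of dual vector bundles~\cite{MX}.

By~\bref{lem:local}(1) and the Poincar\'e lemma along the leaves, the
sheaves of leafwise forms are a fine resolution of~$\sC$.  The cohomology
of~$d$ in form degree~$r$ and ghost number~$k$ is therefore
$H^r(|\ZQ|,\sC^{k-r})$.

\begin{Cor}\label{cor:ss}
  For a regular~$\Q$, there is a spectral sequence
  \[
    E_2^{r,s}=H^r(|\ZQ|,\sC^s)\ \Longrightarrow\ H^{r+s}(\Q).
  \]
  Its edge mapping is~\eqref{rho}, and $d_2$ is, up to sign, the bracket
  with the class $[\Theta_2]$ of the leafwise symplectic form.  In
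  particular, a Casimir function~$f$ extends to a BRST cocycle only if
  $\pb{f}{[\Theta_2]}=0$.
\end{Cor}
\begin{proof}
  Filter $(\cB,D_\Theta)$ by the form degree.  By~\eqref{degrees},
  $D_\Theta=d+\ell_2(\,\cdot\,,\Theta_2)$ up to terms that raise the form
  degree by at least~3.  The filtration is complete and $E_2^{r,s}=0$ for
  $r>\dim|\ZQ|$, so the spectral sequence converges.  The edge mapping
  is~$\rho$ because $\lambda$ is the identity on~$\func\ZQ$.
\end{proof}

\subsection{Removing the twist}\label{sec:untwist}
The twist of a regular charge starts with a nondegenerate form.  It may
nevertheless be removable by transformations whose parameters include
1-forms.  The flow argument below is modelled on the treatment of
equivalences of derived brackets in~\cite{CS}.

\begin{thm}\label{thm:untwist}
  Let $\Q$ be regular, and let
  \begin{equation}\label{vanish}
    H^r(|\ZQ|,\sC^{n+1-r})=0\qquad\text{for all }r\ge2.
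  \end{equation}
  Then there is an isomorphism of filtered differential algebras
  $(\cA,\Q)\cong(\cB,d)$ that induces the identity on~$\func\ZQ$ and
  preserves the Poisson bracket in cohomology.
\end{thm}
\begin{proof}
  We construct an automorphism $g$ of the Poisson algebra~$\cW$ with
  $gP=P$ and $gK_\Theta=K_0$.

  Let $\Theta=\Theta_r+\Theta_{r+1}+\dots$ be any twist, with $r\ge2$.
  By~\eqref{degrees}, the component of~\eqref{MC} of form degree $r+1$ is
  $d\Theta_r=0$.  By~\eqref{vanish}, $\Theta_r=-d\alpha$ for some
  $\alpha\in\cB^{r-1}$ of degree~$n$.  Set $X=\delta\alpha$, and consider
  the equation
  \begin{equation}\label{flow}
    \dot\Theta(t)=\phi_{\Theta(t)}X
    =d\alpha+\ell_2(\alpha,\Theta(t))+\dots,\qquad\Theta(0)=\Theta.
  \end{equation}
  A term containing the components $\Theta_{r_1},\dots,\Theta_{r_k}$ has
  form degree $r+\sum_j(r_j-1)$, which exceeds each~$r_j$.  Equation
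  \eqref{flow} can thus be solved recursively, and each component is a
  polynomial in~$t$.  The component of form degree~$r$ is
  $(1-t)\Theta_r$, so $\Theta(1)\in\cB^{\ge r+1}$.

  The element $X$ has weight at least~$r$ and has degree~$r$ in the
  momenta.  Its part of weight~$r$ therefore involves only $z$ and~$C$,
  and equals $d\alpha$.  It follows that $R_X$ raises the weight by at
  least $r-2$.  For $r=2$, its weight-preserving part $R_{d\alpha}$ is
  nilpotent in each weight.  Hence $g_r=e^{-R_X}$ is a well-defined
  automorphism, and $g_rP=P$ because $[P,X]=\delta^2\alpha=0$.

  Next, let $\psi_t=e^{R_{\Theta(t)}}e^{-tR_X}e^{-R_{\Theta(0)}}$.  Since
  the bracket vanishes on~$\cB$,
  \[
    \dot\psi_t=R_{Y(t)}\psi_t,\qquad
    Y(t)=\dot\Theta(t)-e^{R_{\Theta(t)}}X,\qquad\psi_0=1.
  \]
  Equation~\eqref{flow} says that $Y(t)\in K_0$.  The Taylor coefficients
  of $\psi_t^{\pm1}$ at $t=0$ are polynomials in the operators
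  $R_{Y^{(j)}(0)}$, all of which preserve~$K_0$.  In each weight,
  $\psi_t^{\pm1}$ is polynomial in~$t$.  Thus $\psi_1K_0=K_0$, i.e.,
  $g_rK_{\Theta(0)}=K_{\Theta(1)}$.  In particular,
  $P=g_rP\in K_{\Theta(1)}$, and $\Theta(1)$ is again a twist.

  We apply this step for $r=2,3,\dots$, starting with the Legendre
  transform of~$\Omega$.  The product $g=\cdots g_3g_2$ converges in the
  weight filtration and the twists tend to zero, so $gP=P$ and
  $gK_\Theta\subset K_0$.  The induced mapping
  $\cW/K_\Theta\to\cW/K_0$ is $b\mapsto\pr_\cB\,gb$, $b\in\cB$.  It is the
  identity on the associated graded algebra, because the
  weight-preserving part of~$g$ fixes~$\cB$.  It is therefore an
  isomorphism, and $gK_\Theta=K_0$.  It commutes with~$\delta$ and
  preserves the bracket of~\bref{lem:bracket}.  Composing it with
  $\lambda^{-1}$ proves the theorem.
\end{proof}

These equivalences extend to the higher brackets.  Suppose that a
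differential graded Lie algebra is the direct sum of a differential
subalgebra~$K$ and an abelian subalgebra.  By~\cite{V2}
and~\cite[Theorem~1.1]{Ban}, the derived brackets on the latter form an
$L_\infty$ algebra weakly equivalent to the homotopy fibre of the
inclusion of~$K$.  We apply this to
$\cW=K_\Theta\oplus\cA=K_\Theta\oplus\cB$.  The derived brackets on~$\cA$
are $\Q$ and the Poisson bracket.  The BRST Lie algebra is thus
$L_\infty$-equivalent to the twisted algebra~$\cB$.
Under~\eqref{vanish}, the automorphism~$g$ makes it equivalent to the
untwisted one.

\subsection{The zero locus in the BFV formulation of a constrained
  system}\label{sec:BFV}
We now take $n=0$.  We say that $\manN$ satisfies the \emph{rank
  condition} if the homology of~$\Q_p$ is concentrated in ghost number
zero for every $p\in|\ZQ|$.

This condition holds for the BFV phase space of a regular constrained
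system $(\manN_0,\Sigma)$ with finitely many reducibility stages.  In
nonpositive ghost numbers, $\Q_p$ is formed by the reducibility matrices
and the differentials of the constraints at~$p$.  The standard regularity
and completeness conditions~\cite[Ch.~10]{HT} state that this complex is
exact in negative ghost numbers.  The Poisson bracket makes the homology
in ghost number~$k$ dual to that in ghost number~$-k$.

The multivector fields on~$\ZQ$ are the functions on $T^*\ZQ$ that are
polynomial in the momenta.  The zero locus antibracket is given by a
quadratic function~$\pi$ of degree~1.  The canonical bracket with~$\pi$
is the Poisson differential~$d_\pi$, which raises both the tensor degree
and the ghost number by one.  We write $H^{j,k}_\pi(\ZQ)$ for its
cohomology in tensor degree~$j$ and ghost number~$k$.

\begin{thm}\label{thm:BFV}
  Let $\manN$ satisfy the rank condition.  Then $\Q$ is regular, and the
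  following statements hold.
  \begin{enumerate}
  \item The differential algebra $(\cA,\Q)$ is isomorphic to $(\cB,d)$,
    and hence to the completed algebra of multivector fields tangent to
    the leaves of~$\ZQ$, with the differential~$d_\pi$.
  \item For every~$k$,
    \[
      H^k(\Q)\cong H^k(|\ZQ|,\sC)\cong H^{k,k}_\pi(\ZQ).
    \]
    For $k=0$, the isomorphism is the restriction~\eqref{rho}.
  \end{enumerate}
\end{thm}
\begin{proof}
  In~\bref{lem:split}, all the $y^i$ have ghost number zero.  The
  functions $q^i(y)$ have ghost number one and therefore vanish.  Hence
  $\Q$ is regular and $\sC=\sC^0$.  Condition~\eqref{vanish} holds because
  $\sC^{1-r}=0$ for $r\ge2$, and \bref{thm:untwist} applies.  The algebra
  homomorphism $f\mapsto f$, $df\mapsto d_\pi f$ identifies the leafwise
  forms with the multivector fields tangent to the leaves, since $\pi$ is
  nondegenerate along the leaves.  This proves~(1), the first isomorphism
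  in~(2), and the assertion about $k=0$.

  It remains to compare the tangent multivector fields with all
  multivector fields, in the subcomplex where the tensor degree equals
  the ghost number.  Locally, let $\xi_a$ and $\eta_i$ be the momenta of
  $x^a$ and~$y^i$.  The function~$\pi$ does not involve~$\eta$, and we
  filter by the degree in~$\eta$.  The $j$th graded piece is the tangent
  complex tensored with the polynomials of degree~$j$ in~$\eta$.  Its
  local cohomology consists of such polynomials with coefficients
  depending on~$y$.  These have tensor degree~$j$ and ghost number zero,
  so only $j=0$ contributes to our subcomplex.  The inclusion of the
  tangent multivector fields is thus an isomorphism on the cohomology
  sheaves of this subcomplex, and we apply~\bref{lem:sheaf}.
\end{proof}

Combining this with the end of Sec.~\bref{sec:untwist}, we obtain the
equivalence of~\cite{GST2} in all ghost numbers.
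\begin{Cor}
  Let $\manN$ be the BFV phase space of a regular, possibly reducible,
  system $(\manN_0,\Sigma)$.  The BRST cohomology of $(\manN_0,\Sigma)$
  and the cohomology of the constrained system $(\manN,\ZQ)$ are
  isomorphic as graded Poisson algebras.  The underlying $L_\infty$
  algebras are weakly equivalent.
\end{Cor}

\subsection{The BV formalism and proper QP~manifolds}\label{sec:BV}
For $n=-1$, Theorem~\bref{thm:main} applies to any finite-dimensional
master action whose stationary locus is a nondegenerate critical
submanifold.  The action need not be proper.  By~\bref{thm:untwist}, the
twist can be removed if the groups $H^r(|\ZQ|,\sC^{-r})$ vanish for
$r\ge2$.

If $\manN$ is proper, i.e., $\Q_p$ is acyclic, there are no
coordinates~$y^i$, the zero locus is Lagrangian, and $\sC=\RR$.  We can
then identify the formal neighbourhood symplectically with that of the
zero section of $T^*[n]\ZQ$, which makes $\ell_k=0$ for $k\ge2$.  The
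twists are closed forms with a nondegenerate 2-form component, and
\bref{thm:main} reduces to the correspondence found in~\cite{AKSZ,KV}.

\section{Limits of the correspondence}\label{sec:limits}
Throughout this section, $n=0$.  We show that the hypotheses of
Sec.~\bref{sec:main} are needed already in ghost number zero.

\subsection{A twist that cannot be removed}
Fix $k\ge1$, and let $v$ be a volume form on the sphere $S=S^{k+1}$.  On
$T[1]S\times\RR[k]$, we take the coordinates $q^i$, $c^i$, and~$\theta$
of degrees $0$, $1$, and~$k$, and regard forms on~$S$ as functions of
$(q,c)$.  For $s\in\RR$, the vector field
$c^i\partial/\partial q^i+s\,v\,\partial/\partial\theta$ is nilpotent;
this is the familiar twisting by a closed form (cf.~\cite{Sev}).  Let
$\manN$ be the cotangent bundle of this manifold, with the momenta $p_i$,
$\cP_i$, and~$\tau$.  The Hamiltonian of the vector field is the charge
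\begin{equation}
  \Omega_s=c^ip_i+s\,v(q,c)\,\tau.
\end{equation}
We let $\Q_s$ denote the corresponding differential.

\begin{prop}\label{prop:example}
  All the $\Q_s$ are regular and have the same zero locus, and
  $\Omega_s\equiv\Omega_0\bmod\sI^{k+1}$.  The Casimir function
  $\theta\tau$ extends to an observable only for $s=0$.  For odd $k\ge3$,
  \[
    \dim H^0(\Q_0)=2,\qquad\dim H^0(\Q_s)=1\quad(s\ne0).
  \]
\end{prop}
\begin{proof}
  The derivatives of~$\Omega_s$ generate the ideal $\sI=(c,p)$, and
  $v\in\sI^{k+1}$.  The gauge orbits are spanned by
  $\partial/\partial q^i$ and $\partial/\partial\cP_i$, so $\sC$ consists
  of the functions of $\theta$ and~$\tau$.

  The functions of $q,c,\theta,\tau$ form a subcomplex of~$\cA$.  On it,
  $\Q_s$ acts as the de~Rham differential~$d_S$ on forms, with
  $\Q_s\theta=sv$ and $\Q_s\tau=0$.  On a ball in~$S$, we have
  $v=d_Sw_0$, and the cohomology of the subcomplex consists of the
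  functions of $\theta-sw_0$ and~$\tau$.  Restriction to~$\ZQ$ maps it
  isomorphically onto~$\sC$.  By \bref{lem:local} and~\bref{lem:sheaf},
  the subcomplex computes $H(\Q_s)$.

  The differential preserves the degree in~$\tau$.  An element of ghost
  number zero that is linear in~$\tau$ has the form $(f\theta+w)\tau$,
  where $f$ is a function and $w$ is a $k$-form on~$S$.  It is closed if
  and only if $f$ is constant and $sfv+d_Sw=0$.  Since $v$ is not exact,
  $f=1$ is possible only for $s=0$.  If $sf=0$, then $w$ is closed, hence
  exact, and $w\tau$ is a coboundary.  For odd~$k$, we have $\tau^2=0$,
  and the only other classes of ghost number zero are the constants.
\end{proof}

Thus no neighbourhood of~$\ZQ$ of a fixed finite order determines the
observables of a general regular QP~manifold.  In particular, the zero
locus with its antibracket does not.

The example also shows that the rank condition is the weakest possible
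condition on the homology of~$\Q_p$ when parity is the ghost number
modulo~2.  Any graded symplectic vector space that is not concentrated in
degree zero splits into a pair $(\theta,\tau)$ of degrees $\pm k$, with
$k\ge1$, and a complement~$E$.  It therefore occurs as the homology
of~$\Q_p$ on $\manN\times E$, where $\Q_1$ acts trivially on~$E$.
Restricting to the origin of~$E$ shows that $\theta\tau$ still does not
extend to an observable.

\subsection{Irregular constraints}\label{sec:irregular}
We now drop the regularity assumption.  As in~\cite{GST2}, let $G$ be the
ghost charge, so that $\pb{G}{\cdot\,}$ is the ghost number operator
(such a function always exists locally).  Then $\Q G=-\Omega$, and
\begin{equation}
  \pb{F}{\Q G}=-\pb{F}{\Omega}=\pm\Q F\in\sI
\end{equation}
for every~$F$.  Hence \emph{$G|_{\ZQ}$ is always a Casimir function} of
ghost number zero.

\begin{thm}\label{thm:converse}
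  On any QP~manifold of degree zero, the following conditions on a point
  $p\in|\ZQ|$ are equivalent:
  \begin{enumerate}
  \item $\Q$ is regular at~$p$;
  \item every germ at~$p$ of a Casimir function of ghost number zero is
    the restriction of a germ of an observable;
  \item the germ of $G|_{\ZQ}$ is the restriction of a germ of an
    observable;
  \item $\Omega\in\sI_p^2$.
  \end{enumerate}
\end{thm}
\begin{proof}
  Condition (1) implies (2) by~\bref{lem:local}, and (3) is a special
  case of~(2).  If (3) holds, then $\Q(G+F)=0$ for some $F\in\sI_p$.  Thus
  $\Omega=\Q F\in\sI_p^2$ by~\eqref{ideal}, which is~(4).

  Assume~(4).  Choose homogeneous $f^1,\dots,f^m\in\sI_p$ that form a
  basis of $\sI_p/\fm\sI_p$.  By Nakayama's lemma, they generate~$\sI_p$.
  Therefore $\Omega\equiv B(f)\bmod\fm\sI_p^2$, where $B$ is a quadratic
  polynomial with constant coefficients.  The derivatives of elements of
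  $\fm\sI_p^2$ lie in $\fm\sI_p$, and $\partial B/\partial f^j\in\sI_p$.
  The chain rule then gives
  \[
    \pd{\Omega}{\Gamma^A}\equiv
    \pd{f^j}{\Gamma^A}(p)\,\pd{B}{f^j}\quad\bmod\fm\sI_p.
  \]
  The left-hand sides span the $m$-dimensional space $\sI_p/\fm\sI_p$, so
  the matrix $(\partial f^j/\partial\Gamma^A)(p)$ has rank~$m$.  The
  $f^j$ are thus part of a coordinate system, which is~(1).
\end{proof}
\noindent
The last step is an algebraic counterpart of Feehan's theorem that an
analytic function with \L ojasiewicz exponent~$\frac12$ is
Morse--Bott~\cite{Fe}.

\begin{Cor}
  Let $\Omega=c^\alpha T_\alpha+\dots$ be a BFV charge on a
  finite-dimensional extended phase space of~$\manN_0$.  Suppose that,
  near some point of the constraint surface, the ideal $(T_\alpha)$ is
  not generated by part of a coordinate system.  Then the restriction
  from $H^0(\Q)$ to the Casimir functions of ghost number zero is not
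  surjective.
\end{Cor}
\begin{proof}
  Setting the ghosts and their momenta to zero maps $\sI$ onto
  $(T_\alpha)$.  If $\Q$ were regular at the point, this ideal would be
  generated by the restrictions of the coordinates~$u^a$ of ghost number
  zero.  Thus $\Q$ is not regular there, and $G|_{\ZQ}$ is not in the
  image by~\bref{thm:converse}.
\end{proof}

\subsubsection{A single constraint}
For one bosonic constraint on an ordinary phase space, $\Omega=cT$,
$G=c\cP$, and $\sI=(T,\,c\,\partial_iT)$.  The condition
$\pb{F}{\sI}\subset\sI$ can be checked on these generators.  It holds for
$F=a+b\,c\cP$ exactly when $\pb{a}{T}\in(T)$, with $b$ arbitrary.  The
Casimir functions of ghost number zero are therefore
\begin{equation}
  \{\text{Dirac observables}\}\ \oplus\
  \frac{\func{\manN_0}}{(T,\partial_iT)}\,G.
\end{equation}
The second summand is the Tjurina algebra of the singularities of the
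constraint surface.  For $T=qp$ on the plane, $H^0(\Q)=\RR$, while the
Casimir functions are $\RR\oplus\RR G$.  For the massless particle,
$T=p_\mu p^\mu$ with the point $p_\mu=0$ retained, the second summand
consists of all smooth functions on spacetime.

\section{Conclusions}
For a regular~$\Q$, the BRST cohomology in all ghost numbers is
determined by the constrained system $(\manN,\ZQ)$ and one Maurer--Cartan
element, the Legendre transform of the charge.  This element can be
removed in the BFV theory of regular constraints, which is why the
correspondence of~\cite{GST2} is global there.  On general QP~manifolds,
it can obstruct the correspondence, and at an irregular point the
correspondence always fails.

Two problems are not addressed here.  For irregular constraints, we have
not described the BRST cohomology in nonzero ghost numbers in terms
of~$\ZQ$.  We have also worked in finite dimensions throughout, so the
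extension to local field theory proposed in~\cite{GST2} remains open.

\appendix
\section{Complexes of fine sheaves}
The BRST complex is unbounded in both directions.  We therefore record
the following standard fact in the form used above.

\begin{Lemma}\label{lem:sheaf}
  Consider a morphism of possibly unbounded complexes of fine sheaves on
  a finite-dimensional manifold~$M$.  If it is an isomorphism on the
  cohomology sheaves, then it is an isomorphism on the cohomology of
  global sections.
\end{Lemma}
\begin{proof}
  The cone $\mathscr K$ of the morphism is an exact complex of fine
  sheaves.  Let $\mathscr Z^k$ be its sheaves of cocycles.  The exact
  sequences $0\to\mathscr Z^{k-1}\to\mathscr K^{k-1}\to\mathscr Z^k\to0$
  give
  \[
    H^k(\mathscr K(M))\cong H^1(M,\mathscr Z^{k-1})\cong
    H^2(M,\mathscr Z^{k-2})\cong\cdots.
  \]
  Sheaf cohomology on~$M$ vanishes in degrees above $\dim M$, so all
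  these groups are zero.
\end{proof}

\end{document}
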